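\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\scol}{scol}

\title{A Short Proof that Planar Graphs Lie in Blowups of Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distel, Dujmovi\'c, Joret, Micek, Morin and Wood proved that the $n$-vertex planar graphs are subgraphs of an $O(\sqrt n\log^2n)$-blowup of a fan. Their proof rests on volume-preserving Euclidean embeddings. We give a short elementary proof, with an explicit constant and the same trade-off between deleted vertices and bandwidth. It maps the graph directly to the real line by a random sum of tent functions. The only result it quotes is that planar graphs have treewidth at most linear in their radius. The method also shows that every $n$-vertex graph of local density $D$ has bandwidth $O(D\log^3n)$. From this we obtain the extension to $K_h$-minor-free graphs, with blowup $O(h\sqrt n\log^2n)$ and without the Graph Minor Structure Theorem.
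\end{abstract}

\section{Introduction}

This paper gives a short proof of a structure theorem for planar graphs, and of its extension to graphs excluding a minor.\footnote{Graphs are finite and simple, and $G$ \emph{contains} $H$ if some subgraph of $G$ is isomorphic to $H$. We write $d(u,v)$ for graph distance and $B(v,r)$ for the set of vertices at distance at most $r$ from $v$. The base of $\log$ is $2$. Tree-decompositions, treewidth and minors have their usual meanings. Throughout, $n\ge2$, and constants hidden by $O(\cdot)$ are absolute unless there is a subscript.} The theorem is stated in terms of blowups. The \emph{$b$-blowup} of a graph $H$ has $\lfloor b\rfloor$ copies of each vertex of $H$, and two distinct copies are adjacent when their originals are equal or adjacent. A \emph{fan} is obtained from a path by adding one vertex, the \emph{centre}, adjacent to all the others.

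\subsection{Planar Graphs}

Distel, Dujmovi\'c, Joret, Micek, Morin and Wood~\cite{fans} proved the following theorem, with an unspecified constant in place of $40$.

\begin{thm}\label{planar-fan}
For every $n$ there is a fan whose $40\sqrt n\lceil\log n\rceil^2$-blowup contains all $n$-vertex planar graphs.
\end{thm}

Their proof invokes a bandwidth theorem of Rao~\cite{rao}, which builds on Feige's theory of volume-preserving embeddings~\cite{feige}. Our proof, in Sections~\ref{sec-line} and~\ref{sec-planar}, needs neither. It uses one outside fact.

\begin{thm}[Robertson and Seymour~\cite{rs}]\label{radius}
A planar graph of radius at most $\rho$ has treewidth at most $3\rho+1$.
\end{thm}

\subsection{Proper Minor-Closed Classes}

Theorem~\ref{planar-fan} is extended in~\cite{fans} to $K_h$-minor-free graphs, with a dependence on $h$ inherited from the Graph Minor Structure Theorem. We avoid that theorem and obtain a linear dependence.

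\begin{thm}\label{minor-fan}
For all $h\ge4$ and $n$ there is a fan whose $O(h\sqrt n\log^2n)$-blowup contains all $n$-vertex $K_h$-minor-free graphs.
\end{thm}

The main step is a result about arbitrary graphs. The \emph{bandwidth} $\bw(G)$ is the least integer $b\ge0$ such that, in some ordering of $V(G)$, adjacent vertices are at most $b$ positions apart. A graph has \emph{local density} at most $D$ if $|B(v,r)|\le Dr+1$ for every vertex $v$ and every $r>0$.

\begin{thm}\label{density}
Every $n$-vertex graph with local density at most $D$ has bandwidth $O(D\log^3n)$.
\end{thm}

\subsection{Previous Results}

Lipton and Tarjan~\cite{lt} showed, in effect, that planar graphs lie in $O(n^{2/3})$-blowups of stars. A blowup of order $O(\sqrt n)$ suffices if stars are replaced by graphs of treewidth $3$~\cite{isw}, or even treewidth $2$~\cite{tw2}. Grids show that order $\sqrt n$ is necessary for any host of bounded treewidth. Theorem~\ref{planar-fan} first appeared in~\cite{soda} and its minor-closed extension in~\cite{distel}; both are presented in~\cite{fans}. Table~\ref{table} compares those bounds with ours. We do not reduce the factor $\log^2n$.

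\begin{table}[ht]
\centering
\caption{Values of $b$ for which a $b$-blowup of a fan contains all $n$-vertex graphs in a class. The last two classes are defined in Section~\ref{sec-other}; here $t,k\ge1$.}
\label{table}
\medskip
\begin{tabular}{lll}
\toprule
class & Distel et al.~\cite{fans} & this paper\\
\midrule
planar & $O(\sqrt n\log^2n)$ & $40\sqrt n\lceil\log n\rceil^2$\\
$K_h$-minor-free & $O_h(\sqrt n\log^2n)$ & $O(h\sqrt n\log^2n)$\\
row treewidth $t$ & $O(\sqrt{tn}\log^2n)$ & $O(\sqrt{tn}\log^2n)$\\
$k$-planar & $O(k^{5/4}\sqrt n\log^2n)$ & $O(\sqrt{kn}\log^2n)$\\
\bottomrule
\end{tabular}
\end{table}

Feige~\cite{feige} proved Theorem~\ref{density} with the bound $O(D\log^{3.5}n\sqrt{\log\log n})$. Using the embedding of Krauthgamer, Lee, Mendel and Naor~\cite{klmn} in his argument gives $O(D\log^{3.5}n)$. Rao~\cite{rao} obtained $O(D\log^3n)$ for planar graphs. To our knowledge, this last bound is new for general graphs.

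\subsection{Bandwidth and Fan-Blowups}

A \emph{path-partition} of $G$ is a sequence of disjoint, possibly empty sets with union $V(G)$, such that every edge lies within one set or joins two consecutive sets. Its \emph{width} is the size of a largest set. The following observations are standard; compare~\cite{fans}.

\begin{lem}\label{translate}
Let $G$ be an $n$-vertex graph and let $b\ge1$.
\begin{enumerate}
\item[(a)] If $G$ has a path-partition of width at most $b$, then $\bw(G)\le2b$. If $\bw(G)\le b$, then $G$ has a path-partition of width at most $b$.
\item[(b)] If $|X|\le b$ and $G-X$ has a path-partition of width at most $b$, then the $b$-blowup of the $(n+1)$-vertex fan contains $G$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), list the parts in order; conversely, cut an optimal ordering into blocks of size $\lfloor b\rfloor$. For (b), send $X$ to the copies of the centre, and send the non-empty parts, in order, to the copies of successive path vertices.
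\end{proof}

As in~\cite{fans}, we prove a trade-off between the size of $X$ and the bandwidth of $G-X$. This property is called \emph{bandwidth-flexibility} there.

\begin{thm}\label{planar-flex}
Let $G$ be an $n$-vertex planar graph, let $m:=\lceil\log n\rceil$, and let $\delta>0$. There is a set $X$ of at most $12nm/\delta$ vertices such that $G-X$ has a path-partition of width at most $40\delta m^3$.
\end{thm}

\begin{thm}\label{minor-flex}
Let $G$ be an $n$-vertex $K_h$-minor-free graph, where $h\ge4$, and let $\delta>0$. There is a set $X$ of $O(h^2n\log n/\delta)$ vertices such that $\bw(G-X)\in O(\delta\log^3n)$.
\end{thm}

By Lemma~\ref{translate}, these imply Theorems~\ref{planar-fan} and~\ref{minor-fan}: take $\delta=\sqrt n/m$ and $\delta=h\sqrt n/\log n$, respectively.

\section{Proof Techniques}

The planar proof in~\cite{fans} cuts slabs of consecutive breadth-first layers into small pieces, at every scale. It deduces that the remaining graph has small local density, and applies Rao's theorem. The proof of that theorem decomposes the graph a second time, by the method of Klein, Plotkin and Rao~\cite{kpr}. It then embeds the graph in Euclidean space so that simplices have large volume, projects onto a random line, and relates volumes to local density through minimum spanning trees.

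We keep the first step, and observe that its pieces already suffice. Each piece carries a \emph{tent function}, the number of layers to the boundary of its slab. Multiply the tents by independent random coefficients and add them up. Along an edge, the sum changes by at most $2$ per scale. On the other hand, at scale $r$ each vertex $v$ lies well inside some small piece. The coefficient of that piece moves $v$ over an interval of length at least $r/2$, and moves no vertex outside the piece. A moment calculation (Lemma~\ref{line}) then shows that, for some choice of coefficients, every unit interval receives few vertices.

Several ideas here are borrowed. The slabs and the deleted set are essentially those of~\cite{fans}, in the tradition of Baker~\cite{baker}. Random multiples of the distance to a boundary are the coordinates of Rao's embedding~\cite{rao}. Counting sets of about $\log n$ vertices that land in one short interval is due to Feige~\cite{feige}. Gupta~\cite{gupta} used a direct random map to the line to bound the bandwidth of trees. What we add is the reuse of the separator pieces, together with a conditioning argument that replaces all reasoning about volumes.

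For $K_h$-minor-free graphs, the proof in~\cite{fans} rebuilds Rao's embedding for a modified metric on graph products, and then uses the product form of the Graph Minor Structure Theorem. In Section~\ref{sec-minor} we instead reduce the local density by a greedy scan of a vertex ordering, and apply Lemma~\ref{line} again. This time the tents come from the random partitions of Abraham, Bartal and Neiman~\cite{abn}. The planar proof does not depend on that section.

\section{Random Maps to the Line}\label{sec-line}

A \emph{cell} is an interval $[t,t+1)$ with $t\in\Z$.

\begin{lem}\label{line}
Let $m$ and $L$ be positive integers, let $M>0$, and let $G$ be a graph whose vertex set $V$ has size at most $2^m$. Suppose that a random function $f:V\to\R$ and a fixed function $p:V\times V\to[0,\infty)$ satisfy the following:
\begin{enumerate}
\item[(i)] $|f(u)-f(v)|\le L$ for every edge $uv$, in every outcome;
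\item[(ii)] $\sum_{v\in V}p(u,v)\le M$ for every $u\in V$;
\item[(iii)] for every cell $I$, every non-empty $S\subseteq V$ and every $v\in V$,
\[
\Pr\bigl(f(S)\subseteq I\text{ and }f(v)\in I\bigr)\le\Pr\bigl(f(S)\subseteq I\bigr)\cdot\max_{u\in S}p(u,v).
\]
\end{enumerate}
Then $G$ has a path-partition of width at most $2mLM$.
\end{lem}

\begin{proof}
Let $N_I:=|f^{-1}(I)|$, so that $N_I^k$ counts the $k$-tuples of vertices mapped into the cell $I$. By (iii) and (ii), for $k\ge1$,
\[
\E N_I^{k+1}\le\sum_{u_1,\dots,u_k\in V}\Pr\bigl(f(u_1),\dots,f(u_k)\in I\bigr)\sum_{i=1}^k\sum_{v\in V}p(u_i,v)\le kM\,\E N_I^k.
\]
Since $\sum_IN_I\le2^m$, it follows that $\E\sum_IN_I^{m+1}\le2^m\,m!\,M^m\le(2mM)^m$. So in some outcome, $N_I\le2mM$ for every cell $I$. Fix this outcome. By (i), the sets $f^{-1}([jL,(j+1)L))$, for $j\in\Z$, form a path-partition. Each is the preimage of $L$ cells.
\end{proof}

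\section{Planar Graphs: Proof of Theorem~\ref{planar-flex}}\label{sec-planar}

We need a standard separator lemma.

\begin{lem}\label{separator}
Let $H$ be a graph with a tree-decomposition whose bags have size at most $w$, and let $s>0$. There is a set $Y$ of at most $w|V(H)|/s$ vertices such that every component of $H-Y$ has at most $s$ vertices.
\end{lem}

\begin{proof}
Use induction on $|V(H)|$, taking $Y=\emptyset$ if $|V(H)|\le s$. Otherwise, root the tree, and let $U_x$ be the union of the bags at a node $x$ and its descendants. Choose a deepest $x$ with $|U_x|>s$, and delete its bag. Every remaining component that meets $U_x$ lies in $U_y$ for a child $y$ of $x$, so it has at most $s$ vertices. Now apply induction to $H-U_x$. In total, at most $w+w(|V(H)|-s)/s=w|V(H)|/s$ vertices are deleted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar-flex}]
Assume $\delta\ge1$, since otherwise $X=V(G)$ works. By adding edges, assume that $G$ is connected. Let $\lambda(v)$ be the distance from a fixed root to $v$.

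\medskip\noindent\textbf{The set $X$.}
A \emph{scale} is one of the $m$ numbers $2,4,\dots,2^m$. For each scale $r$ and each multiple $z$ of $r$, the \emph{slab} $G_{r,z}$ is the subgraph induced by $\{v:|\lambda(v)-z|<r\}$. Every vertex is in at most two slabs of each scale.

Consider a non-empty slab $G_{r,z}$. Delete from $G$ the vertices with $\lambda\ge z+r$. The vertices with $\lambda\le z-r$, if there are any, induce a connected subgraph; contract it to one vertex. The result is a planar graph of radius at most $2r-1$ that contains $G_{r,z}$. By Theorem~\ref{radius}, the slab has a tree-decomposition with bags of size at most $6r$. By Lemma~\ref{separator}, deleting at most $6|V(G_{r,z})|/\delta$ vertices splits it into components with at most $\delta r$ vertices. Let $X$ be the union of these deleted sets over all slabs. Then $|X|\le12nm/\delta$.

\medskip\noindent\textbf{The map $f$.}
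Let $V:=V(G)\setminus X$. A \emph{piece} is a component $C$ of some $G_{r,z}-X$, and its scale is $r_C:=r$. Pieces from different slabs are regarded as distinct. Thus $C$ has at most $\delta r_C$ vertices. The \emph{tent} of $C$ is the function on $V$ given by
\[
\tau_C(v):=\begin{cases}r-|\lambda(v)-z|&\text{if }v\in C,\\0&\text{otherwise.}\end{cases}
\]
Choose independent uniform coefficients $\alpha_C\in[0,1]$, and define
\[
f(v):=\sum_C\alpha_C\,\tau_C(v)\qquad\text{and}\qquad p(u,v):=\frac2n+\sum_{C\ni u,v}\frac4{r_C}.
\]
We check the hypotheses of Lemma~\ref{line} for $G-X$, with $L=2m$ and $M=10\delta m$.

\medskip\noindent(i)
Let $uv$ be an edge of $G-X$. Then $|\tau_C(u)-\tau_C(v)|\le1$ for every piece $C$. This is clear if $C$ contains both ends or neither. If $C$ contains only $u$, say, then $v$ is outside the slab of $C$, so $\tau_C(u)=1$ and $\tau_C(v)=0$. At each scale, at most two slabs meet $\{u,v\}$, and each has just one piece that does so. Hence $|f(u)-f(v)|\le2m$.

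\medskip\noindent(ii)
A vertex $u$ is in at most $2m$ pieces, so
\[
\sum_{v\in V}p(u,v)\le2+\sum_{C\ni u}\frac{4|V(C)|}{r_C}\le2+8\delta m\le10\delta m.
\]

\noindent(iii)
Fix $I$, $S$ and $v$. For each scale $r$, take a multiple $z$ of $r$ nearest to $\lambda(v)$, and let $C_r$ be the piece of $G_{r,z}$ containing $v$. Then $\tau_{C_r}(v)\ge r/2$. Suppose that $C_r$ is disjoint from $S$, and condition on all coefficients except $\alpha_{C_r}$. This determines $f$ on $S$, while $f(v)$ is uniform on an interval of length at least $r/2$. Therefore
\begin{equation}\label{spread}
\Pr\bigl(f(S)\subseteq I\text{ and }f(v)\in I\bigr)\le\Pr\bigl(f(S)\subseteq I\bigr)\cdot\frac2r.
\end{equation}
Take the largest scale $r$ for which $C_r$ is disjoint from $S$. If there is none, take $r=1$, for which \eqref{spread} is trivial. If $r=2^m$, then $2/r\le2/n\le p(u,v)$ for every $u\in S$. Otherwise $C_{2r}$ contains $v$ and some $u\in S$, so $p(u,v)\ge4/(2r)=2/r$. This proves (iii).

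\medskip
By Lemma~\ref{line}, $G-X$ has a path-partition of width at most $2m\cdot2m\cdot10\delta m=40\delta m^3$.
\end{proof}

This completes the proof of Theorem~\ref{planar-fan}.

\section{\texorpdfstring{$K_h$}{Kh}-Minor-Free Graphs}\label{sec-minor}

Given an ordering of $V(G)$, a vertex $u$ is \emph{$r$-reachable} from $v$ if $u=v$, or if $u$ precedes $v$ and some $v$--$u$ path of length at most $r$ has all its internal vertices after $v$. The \emph{strong colouring number} $\scol_r(G)$ is the least $k$ such that, in some ordering, at most $k$ vertices are $r$-reachable from each vertex. The next result is all that we use about excluded minors. Its proof is an elementary argument with shortest paths.

\begin{thm}[van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz~\cite{scol}]\label{scol-minor}
If $h\ge4$ and $G$ is $K_h$-minor-free, then $\scol_r(G)\le\binom{h-1}2(2r+1)$ for every integer $r\ge1$.
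\end{thm}

Theorem~\ref{minor-flex} is therefore a special case of the following.

\begin{thm}\label{scol-flex}
Let $G$ be an $n$-vertex graph with $\scol_r(G)\le cr$ for every integer $r\ge1$, and let $\delta>0$. There is a set $X$ of $O(cn\log n/\delta)$ vertices such that $\bw(G-X)\in O(\delta\log^3n)$.
\end{thm}

For $\delta<1$ we may take $X=V(G)$, since $c\ge1$. For $\delta\ge1$, Theorem~\ref{scol-flex} follows from Lemma~\ref{sparsify} and Theorem~\ref{density}, which we prove in turn.

\subsection{Local Sparsification}

The next lemma extends the local sparsification lemma of~\cite{fans}. Reachable sets serve as barriers, as they do in Hickingbotham's bound on cop-width~\cite{hick}. Related deletion sets appear in recent work on strong colouring numbers~\cite{shallow}.

\begin{lem}\label{sparsify}
Let $G$ be as in Theorem~\ref{scol-flex}, let $m:=\lceil\log n\rceil$, and let $\delta\ge1$. There is a set $X$ of at most $4cn(m+1)/\delta$ vertices such that $G-X$ has local density at most $2\delta$.
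\end{lem}

\begin{proof}
For each $r\in\{1,2,4,\dots,2^m\}$ we find a set $X_r$ of at most $4cn/\delta$ vertices such that every ball of radius $r$ in $G-X_r$ has at most $\delta r$ vertices. Then $X:=\bigcup_rX_r$ works: a radius in $[1,n]$ can be rounded up to a power of two, and other radii are trivial.

Take an ordering witnessing $\scol_{4r}(G)\le4cr$. Start with $X_r=\emptyset$ and visit the vertices from last to first, skipping those already in $X_r$. On visiting $v$, let $A_v$ be the ball of radius $2r$ about $v$ in the subgraph of the current $G-X_r$ induced by $v$ and the later vertices. If $|A_v|>\delta r$, then \emph{mark} $v$, and add to $X_r$ every vertex that is $4r$-reachable from $v$ in $G$.

The sets $A_v$ of marked vertices are pairwise disjoint. Indeed, suppose that $u$ and $v$ are marked, $u$ precedes $v$, and $A_u$ meets $A_v$. Then $G[A_u\cup A_v]$ has a path of length at most $4r$ from $v$ to $u$. Let $y$ be the first vertex along this path that precedes $v$. Then $y\notin A_v$, so $y\in A_u$. But $y$ is $4r$-reachable from $v$, so it was in $X_r$ when $A_u$ was defined, a contradiction. Thus at most $n/(\delta r)$ vertices are marked, and $|X_r|\le4cn/\delta$.

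Finally, let $B$ be a ball of radius $r$ in the final $G-X_r$, and let $v$ be its earliest vertex. Since $v\notin X_r$, it was visited and not marked. Since $G[B]$ has diameter at most $2r$, we have $B\subseteq A_v$. Hence $|B|\le\delta r$.
\end{proof}

\subsection{Bandwidth and Local Density: Proof of Theorem~\ref{density}}

In a general graph the tents have to be steeper where balls grow quickly. We measure this growth by
\[
\gamma_r(v):=\ln\frac{12\,|B(v,16r)|}{|B(v,r)|}.
\]
These quantities telescope over the scales, so the total slope is still $O(\log n)$. This device and the construction below are adapted from Abraham, Bartal and Neiman~\cite{abn}. We prove the version that we need.

\begin{lem}\label{one-scale}
Let $G$ be a connected graph with vertex set $V$, and let $r\ge1$. There are independent random variables, each attached to a vertex, that define a function $F_r:V\to[0,r]$ such that:
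\begin{enumerate}
\item[(a)] $|F_r(u)-F_r(v)|\le12(\gamma_r(u)+\gamma_r(v))$ for every edge $uv$;
\item[(b)] $F_r(v)$ depends only on the variables attached to $B(v,4r)$;
\item[(c)] for each $v$ there is an event of probability at least $3/4$, conditioned on which $F_r(v)$ is uniform on $[0,r]$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\gamma:=\gamma_r$, and note that $\gamma>1$. Scan the vertices in order of non-decreasing $\gamma$, and call a vertex a \emph{seed} if no earlier seed is within distance $2r$ of it. The balls of radius $r$ about the seeds are disjoint, and every vertex $v$ is within distance $2r$ of a seed that is not later than $v$.

Attach to each seed $w$ a uniform $\alpha_w\in[0,1]$ and an exponential variable $Y_w$ of mean $1$, all independent. Put $R_w:=2r+rY_w/\gamma(w)$. Assign each vertex $v$ to the first seed $w$ with $d(v,w)\le\min\{R_w,3r\}$. This seed exists and satisfies $\gamma(w)\le\gamma(v)$. Let $C_w$ be the set of vertices assigned to $w$, and for $v\in C_w$ define
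\[
F_r(v):=\alpha_w\min\{r,\;12\gamma(w)\,d(v,V\setminus C_w)\},
\]
where $d(v,\emptyset)=\infty$.

(a) If $u,v\in C_w$, then $|F_r(u)-F_r(v)|\le12\gamma(w)\le12\gamma(v)$. If $u$ and $v$ are assigned to different seeds, then $0\le F_r(u)\le12\gamma(u)$ and $0\le F_r(v)\le12\gamma(v)$.

(b) The value $F_r(v)$ is determined by the assignment of the vertices in $B(v,r)$ and the coefficient of the seed of $v$. These involve only seeds in $B(v,4r)$.

(c) Let $W$ be the set of seeds in $B(v,4r)$. For $x\in W$ put $t_x:=r/(12\gamma(x))$. These numbers are less than $r$ and are non-increasing along the order. Let $w$ be the first seed in $W$ with $R_w\ge d(v,w)-t_w$; there is one, since some seed is within distance $2r$ of $v$. Let $\mathcal E$ be the event that
\[
d(v,w)+t_w\le R_w\le3r.
\]
Given which seed is $w$, the variable $Y_w$ is conditioned only on being at least a fixed threshold. The left inequality asks it to exceed that threshold by $2t_w\gamma(w)/r=1/6$. By memorylessness, this fails with probability at most $1-e^{-1/6}\le1/6$. For $x\in W$ we have $B(x,r)\subseteq B(v,5r)\subseteq B(x,16r)$, and the balls $B(x,r)$ are disjoint. So the right inequality fails with probability at most
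\[
\sum_{x\in W}\Pr(R_x>3r)=\sum_{x\in W}e^{-\gamma(x)}\le\sum_{x\in W}\frac{|B(x,r)|}{12\,|B(v,5r)|}\le\frac1{12}.
\]
Hence $\Pr(\mathcal E)\ge3/4$.

Suppose that $\mathcal E$ occurs, and let $u\in B(v,t_w)$. Then $d(u,w)\le R_w\le3r$. Every seed $x\in W$ earlier than $w$ has $d(u,x)\ge d(v,x)-t_x>R_x$, and every seed $x\notin W$ has $d(u,x)>3r$. So $u$ is assigned to $w$. Thus $B(v,t_w)\subseteq C_w$, which gives $F_r(v)=r\alpha_w$. Since $\mathcal E$ and $w$ depend only on the exponential variables, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
Components can be ordered one after another, so assume that the graph is connected and has an edge. Then $D\ge1$. Let $m:=\lceil\log n\rceil$. Take independent functions $F_1,F_2,F_4,\dots,F_{2^{m-1}}$ from Lemma~\ref{one-scale}, and define
\[
f:=\sum_{j=0}^{m-1}F_{2^j}\qquad\text{and}\qquad p(u,v):=\frac{48}{\max\{1,d(u,v)\}}.
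\]
We check the hypotheses of Lemma~\ref{line}, with $L=144m$ and $M=96Dm$.

(i) By telescoping, $\sum_{j<m}\gamma_{2^j}(v)\le m\ln12+4\ln n\le6m$ for every $v$. Now apply (a).

(ii) Among the vertices other than $u$, the $j$-th nearest to $u$ is at distance at least $j/D$. So $\sum_vp(u,v)\le48(1+D\sum_{j=1}^{n-1}1/j)\le48(1+Dm)\le96Dm$.

(iii) Let $\ell:=d(v,S)$. If $\ell\le8$, then $\max_{u\in S}p(u,v)\ge1$ and there is nothing to prove. Otherwise, let $i$ be the largest integer with $8\cdot2^i<\ell$, so that $0\le i<m$ and $2^i\ge\ell/16$. Put $A:=\sum_{j=0}^iF_{2^j}(v)$. For every $u\in S$, the balls of radius $4\cdot2^i$ about $u$ and $v$ are disjoint. By (b), $A$ is independent of the pair $(f|_S,\,f(v)-A)$. It therefore suffices to show that $\Pr(A\in J)\le48/\ell$ for every interval $J$ of length $1$.

Call $j\in\{0,\dots,i\}$ \emph{good} if the event in (c) occurs for $F_{2^j}(v)$. The probability that $j$ is the largest good index is at most $4^{-(i-j)}$. Conditioned on this, $F_{2^j}(v)$ is uniform on $[0,2^j]$ and independent of the other terms of $A$, so $A\in J$ with probability at most $2^{-j}$. The probability that no index is good is at most $4^{-(i+1)}$. Hence
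\[
\Pr(A\in J)\le4^{-(i+1)}+\sum_{j=0}^i4^{-(i-j)}2^{-j}\le3\cdot2^{-i}\le\frac{48}\ell.
\]

By Lemmas~\ref{line} and~\ref{translate}, the bandwidth is at most $4mLM\in O(D\log^3n)$.
\end{proof}

\section{Products, Surfaces and Crossings}\label{sec-other}

Theorem~\ref{scol-flex} also applies to the other classes studied in~\cite{fans}. A graph has \emph{layered treewidth} at most $\ell$ if it has a path-partition and a tree-decomposition such that each bag has at most $\ell$ vertices in each part. The following observation is due to van den Heuvel and Wood~\cite{hw}.

\begin{lem}\label{layered}
If $G$ has layered treewidth at most $\ell$, then $\scol_r(G)\le\ell(2r+1)$ for every integer $r\ge1$.
\end{lem}

\begin{proof}
Root the tree, and order the vertices by non-decreasing depth of their highest bag. Let $u\ne v$ be $r$-reachable from $v$ along a path $Q$, and let $x$ be the node with the highest bag containing $v$. By induction along $Q$, every vertex of $Q-u$ appears only in bags at or below $x$. So $u$ appears in a bag at or below $x$. Since $u$ precedes $v$, it is in the bag at $x$. Also, $u$ lies within $r$ parts of $v$ in the path-partition.
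\end{proof}

A graph has \emph{row treewidth} at most $t$ if it is contained in the strong product $H\boxtimes P$ of a graph $H$ of treewidth at most $t$ and a path $P$. Such a graph has layered treewidth at most $t+1$: use the copies of $H$ as parts, and replace each bag $B$ of $H$ by $B\times V(P)$.

A graph is \emph{$(g,k)$-planar} if it can be drawn in a surface of Euler genus at most $g$ with at most $k$ crossings per edge, and \emph{$k$-planar} if this holds with $g=0$. Dujmovi\'c, Eppstein and Wood~\cite{dew} proved that $(g,k)$-planar graphs have layered treewidth at most $(4g+6)(k+1)$.

So the trade-off in Theorem~\ref{scol-flex} holds for these classes with $c\in O(t+1)$ and $c\in O((g+1)(k+1))$, respectively. Taking $\delta=\sqrt{cn}/\log n$ and applying Lemma~\ref{translate} gives the following.

\begin{cor}
The $n$-vertex graphs of row treewidth at most $t$ are contained in an $O(\sqrt{(t+1)n}\log^2n)$-blowup of a fan. The $n$-vertex $(g,k)$-planar graphs are contained in an $O(\sqrt{(g+1)(k+1)n}\log^2n)$-blowup of a fan.
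\end{cor}

For large genus, \cite{fans} also gives bounds in which the genus term has no logarithmic factor. Those bounds come from planarising the graph and applying the planar trade-off. That reduction works unchanged with Theorem~\ref{planar-flex}.

\end{document}
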